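# Global stripe order and edge reconstruction in a two-dimensional trapped spin-orbit-coupled spin-1 condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the mean-field ground state of a harmonically trapped quasi-two-dimensional spin-1 condensate with Rashba or Dresselhaus spin-orbit (SO) coupling. We take the limit of strong SO coupling followed by large atom number, and use no ansatz. For every nonzero spin-dependent interaction $c_2$, the bulk is a single family of wave fronts with straight normals, which excludes multi-ring and superlattice ground states. Each magnetic phase has a critical value of $|c_2|/c_0$. Above it, the wave fronts are parallel over the whole cloud, and the energy is given by a closed formula containing the Tracy-Widom constant. Below it, non-collinear waves at the edge of the cloud lower the energy. Our bounds put $^{87}$Rb and $^{23}$Na below the critical value and $^{7}$Li above it.

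## 1. Introduction

Synthetic SO coupling has been produced in pseudo spin-1/2 and spin-1 Bose-Einstein condensates (BECs) [1], and has led to the observation of a supersolid stripe phase [2]. For Rashba or Dresselhaus coupling the single-particle energy is minimal on a ring of momenta, and the interaction selects the spatial order. A uniform spin-1 BEC forms a plane wave in the ferromagnetic phase and a stripe in the antiferromagnetic phase [3].

In a trap more states compete. Adhikari [4] found numerically that a vortex-free ferromagnetic state and an antiferromagnetic superstripe lie lowest at strong coupling, with superlattice and multi-ring states slightly above. Sinha, Nath and Santos [5] showed with a Gaussian ansatz that a trapped stripe has no kinetic energy transverse to its wave vector. A ring model describes the lattices found at weak interaction [6]. Existence of ground states and a virial identity are known rigorously [7]. These works do not establish which pattern has the lowest energy among all wave functions. The competing patterns can share the same Thomas-Fermi energy, and their differences are as small as the energy of the edge layer, which has been analyzed for a scalar BEC [8].

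In this paper we minimize over all wave functions, to the accuracy of the edge energy. We prove that the bulk has the order seen in [4]. We also show that a plane wave or a stripe describes the whole cloud only if the spin-dependent interaction exceeds a threshold. For the two atoms studied in [4] it does not, and at strong enough coupling their ground states contain additional waves at the edge.

Section 2 gives the model and its scaling. Section 3 states and proves the two theorems. Section 4 summarizes them and lists what remains open.

## 2. Mean-field model for SO-coupled spin-1 BEC

In the oscillator units of [4], with $\int|\psi|^2=1$ and spin density $\mathbf S=\psi^\dagger\boldsymbol\Sigma\psi$, the energy is

$$E=\int d^2\rho\Big[\tfrac12|\nabla\psi|^2+\gamma\psi^\dagger(\nu p_y\Sigma_x-p_x\Sigma_y)\psi+\tfrac12\rho^2|\psi|^2+\tfrac{c_0}2|\psi|^4+\tfrac{c_2}2|\mathbf S|^2\Big].$$

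Here $\nu=+1$ for Rashba and $\nu=-1$ for Dresselhaus coupling. In both cases a constant spin rotation turns the coupling into $-\gamma\,\mathbf p\cdot\boldsymbol\Sigma$. In the Cartesian spin basis, $\mathbf p\cdot\boldsymbol\Sigma=\mathrm{curl}$, $\mathbf S=-i\bar\psi\times\psi$, and $|\mathbf S|^2=|\psi|^4-|\psi\cdot\psi|^2$. We treat both phases together with the following notation, assuming $g>0$.

| Phase | $g$ | $\kappa$ | $W_s(\psi)$ | $\varsigma$ | $\kappa_1$ |
|---|---|---|---|---|---|
| antiferromagnetic, $c_2>0$ | $c_0$ | $c_2/g$ | $\lvert\mathbf S\rvert^2$ | $1$ | $1$ |
| ferromagnetic, $c_2<0$ | $c_0+c_2$ | $2\lvert c_2\rvert/g$ | $\frac12\lvert\psi\cdot\psi\rvert^2$ | $0$ | $8/5$ |

The Thomas-Fermi radius is $R=(4g/\pi)^{1/4}$. Put $x=\boldsymbol\rho/R$, $\Psi=\sqrt{2g}\,\psi/R$, $\varepsilon=R^{-2}$, $k=\gamma R$, $a=1-|x|^2$ and $a_+=\max(a,0)$. Then $\int|\Psi|^2dx=\pi/2$ and

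$$E=-\frac{\gamma^2}2+\frac{R^2}3+\frac{\mathcal F}{\pi R^2},\qquad \mathcal F=\int\Big[T+\frac{W-2a|\Psi|^2+a_+^2}{2\varepsilon^2}\Big]dx, \tag{1}$$

$$T=|\mathrm{curl}\,\Psi-k\Psi|^2+|\mathrm{div}\,\Psi|^2,\qquad W=|\Psi|^4+\kappa W_s(\Psi).$$

Both terms of the integrand are nonnegative.

Throughout, we fix $\kappa>0$, **let $\gamma\to\infty$ first, and then let $R\to\infty$**. Subsequences are extracted without comment. Positive constants $C,c$ may depend on $\kappa$.

In the first limit a state is described by its Wigner measure $n(dx,d\theta)$ [9]. This is the density of atoms at $x$ with wave vector $k\mathbf e_\theta$, where $\mathbf e_\theta=(\cos\theta,\sin\theta)$. We write $s=x\cdot\mathbf e_\theta$ and $\partial_s=\mathbf e_\theta\cdot\nabla_x$.

## 3. Analytical Results

Let $C_{\rm TW}=\zeta'(-1)+\frac1{24}\ln2\approx-0.13654$, with $\zeta$ the Riemann function, and define

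$$E_0=-\frac{\gamma^2}2+\frac{R^2}3+\frac{2\ln R-1-12C_{\rm TW}}{3R^2}. \tag{2}$$

Let $\mathcal F_0$ be the corresponding value of $\mathcal F$.

**Theorem 1.** *For every $\kappa>0$ the ground-state energy is $E_0+O(R^{-2})$. For any states with $E\le E_0+CR^{-2}$, the limiting density is $a_+$, and at each point the wave vectors lie on a single axis $\pm\mathbf e_{\Theta(x)}$. The angle $\Theta$ is continuous in the open disc, and the integral curves of $\mathbf e_\Theta$ are disjoint straight chords.*

Only one chord passes through the center. Hence states with rotational symmetry of order three or more, including multi-ring and square-lattice states, have $R^2(E-E_0)\to\infty$.

**Theorem 2.** *Each phase has a critical value $\kappa_c\in[1/20,\kappa_1]$ with the following properties.*

*(a) If $\kappa>\kappa_c$, ground states have $E=E_0+o(R^{-2})$, and $\Theta$ is constant.*

*(b) If $\kappa<\kappa_c$, ground states have $E\le E_0-cR^{-2}$ along some sequence of parameters. If $\kappa<1/20$, this holds along every sequence. Along such a sequence, non-collinear waves overlap on a positive fraction of the perimeter, in the edge layer $|\rho-R|=O(R^{-1/3})$.*

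### 3.1 The limit of strong SO coupling

Call $(n,\bar T,\bar W)$ *admissible* if it consists of the Wigner measure and the local weak limits of $T$ and $W$ for some sequence with $k\to\infty$. By a diagonal argument, weak limits of admissible triples are admissible.

Set $A=\cos^4\frac{\theta-\theta'}2$ and $B=\sin^4\frac{\theta-\theta'}2$. A prime on an integral excludes $\theta'=\theta$ modulo $\pi$. For a measure $n_x$ on the circle, define

$$P=\Big|\int\mathbf e_\theta\,dn_x\Big|^2+2\iint{}'A\,dn_xdn_x,\qquad\bar\kappa=\min(\kappa,1)\qquad(c_2>0),$$

$$P=\frac12\iint{}'dn_xdn_x,\qquad\bar\kappa=\min(\kappa/2,1)\qquad(c_2<0).$$

**Lemma 1.** *An admissible triple has $n=n_x(d\theta)dx$, with total density $N\in L^2_{\rm loc}$. There is a real function $\xi(x,\theta)$ such that*

$$\partial_sn=2\xi n,\qquad\bar T\ge\int\xi^2dn_x,\qquad\bar W\ge N^2+\bar\kappa P. \tag{3}$$

*Proof.* The claims are local, so multiply $\Psi$ by a smooth cutoff. The bound on $W$ gives $N\in L^2$.

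The symbol of $T$ equals $(|\mathbf p|-k)^2$ on $\mathbf z_\theta=(\mathbf e_z-i\mathbf e_\theta^\perp)/\sqrt2$, where $\theta$ is the angle of $\mathbf p$. On the orthogonal complement it is at least $|\mathbf p|^2+k^2$. By interpolation between $L^2$ and $H^1$, up to an error vanishing in $L^2\cap L^4$, we have $\hat\Psi=\hat u\,\mathbf z_\theta$ with $|\mathbf p|/k\to1$ on the support and

$$\int\big(1+(|\mathbf p|-k)^2\big)|\hat u|^2\le C.$$

The spinor $\mathbf z_\theta$ has spin $\mathbf e_\theta$, and $\mathbf z_{\theta+\pi}=\bar{\mathbf z}_\theta$.

With $r=\mathrm{curl}\,\Psi-k\Psi$ we have $\mathrm{div}\,\mathbf S=-2\,\mathrm{Im}(\bar\Psi\cdot r)$. This remains true after any smooth angular Fourier multiplier is applied to $\Psi$ and $r$. The matrix Wigner measure of $(\Psi,r)$ is nonnegative. Passing to the limit and using Cauchy-Schwarz gives the first two claims.

Each of $|\Psi|^2$, $\mathbf S$ and $\Psi\cdot\Psi$ is bounded in $L^2$. The limit of its squared modulus dominates the mass of its own Wigner measure. At zero frequency this mass is at least the square of the weak limit. A frequency of length strictly between $0$ and $2k$ comes only from two non-collinear directions and their opposites.

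The contributions of these frequencies factorize. To see this, take pieces $u_1,u_2$ of $u$ from two small non-collinear arcs. At fixed $\mathbf p_1\pm\mathbf p_2$, the lengths $|\mathbf p_1|,|\mathbf p_2|$ are uniformly regular coordinates. Cauchy-Schwarz gives

$$\|u_1u_2\|_2\le C\prod_{j=1,2}\big\|(1+||\mathbf p|-k|)^{2/3}\hat u_j\big\|_2 .$$

We may therefore restrict to bounded $||\mathbf p|-k|$, with an arbitrarily small error that is uniform under translations of the pieces.

Each quartic term is now a product of two quadratic factors, one for each axis. Their spectra lie within a bounded distance of two disjoint double cones. Against a test function with compact spectrum, only bounded frequencies of the factors contribute. Thus one factor may be mollified on a small fixed scale, and the limit is the product of the weak limits.

The weak limits of $u\bar u$ are given by $n_x$. Those of $uu$ are given by a pair measure $\mu_x$, which is invariant under $\theta\to\theta+\pi$ and obeys $|\mu_x|(I)^2\le n_x(I)\,n_x(I+\pi)$. Evaluating the spinor products, the three contributions are $\iint'$ of

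$$A\,(dn\,dn+\mathrm{Re}\,d\mu\,d\bar\mu),\qquad(1-B)(dn\,dn-\mathrm{Re}\,d\mu\,d\bar\mu),\qquad2B\,dn\,dn .$$

These are the two scattering channels on the ring described in [6].

For any $f(\theta-\theta')\ge0$ we have $\iint' f\,d|\mu|d|\mu|\le\iint' f\,dn\,dn$. For $c_2>0$ and $\kappa=1$, use $f=1-A-B$. For $c_2<0$ and $\kappa=2$, use $\iint' A\,d|\mu|d|\mu|=\iint' B\,d|\mu|d|\mu|$, then $f=B$ and $A+B\ge\frac12$. Larger $\kappa$ follow by monotonicity, and smaller $\kappa$ by linear interpolation with $\kappa=0$. ∎

Let $\Lambda$ stretch the plane by $1/\eta\ge1$ perpendicular to a direction $\theta_0$, and put $\varpi=1+\varsigma\cos(\theta-\theta_0)$. Uniformly in $\eta$,

$$\iint\big[\sin^2(\theta-\theta')+\varpi(\theta)\varpi(\theta')\sin^2\angle(\Lambda\mathbf e_\theta,\Lambda\mathbf e_{\theta'})\big]dn_xdn_x\le CP. \tag{4}$$

This is immediate for $c_2<0$. For $c_2>0$ we may take $N=1$ and $P$ small. Some quarter circle has mass at least $1/4$, so it contains an atom $\theta_1$ of mass at least $1/8$. All other mass within $3\pi/4$ of $\theta_1$ is $O(P)$. The first term of $P$ forces the remaining arc to have mass at least $1/3$. Up to mass $O(P)$, that arc is therefore a single atom at $\theta_2=\theta_1+\pi+O(\sqrt P)$.

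With $b=\max_j|\sin(\theta_j-\theta_0)|$, we have $\varpi(\theta_1)\varpi(\theta_2)\le Cb^2$. The sine of the stretched angle is at most $|\sin(\theta_1-\theta_2)|/b$. This proves (4).

### 3.2 Convexity along the normals

The width of a bundle of non-crossing lines is a convex function of the distance along it. The next lemma makes this quantitative, without assuming that defects are absent. Related line fields and commutator estimates appear in [10].

Fix a smooth $0\le H_0\le1$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.

**Lemma 2.** *Let $m=m_x(d\theta)dx$ have total density $M$ and satisfy $\partial_sm=2\xi m$ for $|x|<4$. For $0<\delta\le1$ put*

$$Y=1+\int\xi^2dm+\delta^{-2}\int\big[(M-1)^2+P(m_x)\big]dx.$$

*Let $\omega(x)\ge0$ be supported in $|x|<1$, with $\|\omega\|_{C^3}\le1$. Let $H=1$ or $H=\varpi H_0(\tan(\theta-\theta_0)/\eta)$. Then, uniformly in $\eta$,*

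$$\int H\,\partial_s^2\omega\,dm\ge-C\delta^cY. \tag{5}$$

*Proof.* Put $Q=\int e^{2i\theta}dm_x$, so that $M^2-|Q|^2=2\iint\sin^2(\theta-\theta')\,dm_xdm_x$. We first treat $\pi$-periodic $H\ge0$ bounded in $C^1$. For this we use only the disc $|x|<2$, and only $M^2-|Q|^2$ in place of $P$.

The left side of (5) is bounded in modulus by $C(1+\delta\sqrt Y)$, which settles the case $Y\ge\delta^{-c}$. It therefore suffices to prove the lower bound $-C\delta^{1/7}Y^C$. In Steps 1–3, $O(\cdot)$ may contain powers of $Y$.

*Step 1: a smooth direction field.* With $\partial=\frac12(\partial_1-i\partial_2)$, the transport equation gives

$$\partial Q+\bar\partial M=2\int e^{i\theta}\xi\,dm_x. \tag{6}$$

Since $\sqrt M\le1+|M-1|^{1/2}$, the right side is $O(1)$ in $L^2$ plus $O(\delta^{1/2})$ in $L^{4/3}$. By interior elliptic estimates, $Q$ is a sum of terms that are $O(1)$ in $H^1$, $O(\delta^{1/2})$ in $H^{1/2}$, and $O(\delta)$ in $L^2$. A translation by at most $2\delta$ thus changes $Q$ by $O(\delta)$ in $L^2$.

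Mollify at scale $\delta$ and write $Q_\delta=\varrho_\delta*Q=|Q_\delta|e^{2i\Theta}$. Then

$$V(x)=\delta^{-2}\int_{|y-x|<\delta}\big[|Q(y)-e^{2i\Theta(x)}|^2+(M-1)^2+M^2-|Q|^2\big]dy$$

has integral $O(\delta^2)$ over $|x|<3/2$. Up to a constant, $V$ bounds $\delta^2|\nabla Q_\delta|^2$, $(1-|Q_\delta|)^2$, and the local average of $\int\sin^2(\theta-\Theta(x))\,dm_y$.

Since also $|\nabla Q_\delta|=O(1/\delta)$, the defect set $\{|Q_\delta|\le\frac12\}$ in $|x|<5/4$ is covered by $O(1)$ discs of radius $\delta$. Call their centers $x_j$.

Differentiate $\int\varrho_\delta(x-y)\sin2(\theta-\Theta(x))\,dm=0$ along

$$\mathbf e_\Theta=\cos(\theta-\Theta)\,\mathbf e_\theta-\sin(\theta-\Theta)\,\mathbf e_\theta^\perp,$$

and apply the transport equation to the first term. Where $|Q_\delta|\ge\frac14$, this gives

$$|\mathbf e_\Theta\cdot\nabla\Theta|\le C\Big(V\,\varrho_\delta*\!\int\xi^2dm_x\Big)^{1/2}+CV/\delta. \tag{7}$$

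The right side has integral $O(\delta)$.

*Step 2: only defects contribute.* Let $\phi$ be a smooth function of $|Q_\delta|$ that rises from $0$ at $\frac14$ to $1$ at $\frac12$. The defect density $K=\nabla\phi\times\nabla\Theta$ is supported in the defect set. We have $\int|K|=O(1)$ and $\int|\nabla\phi|=O(\delta)$.

For $\pi$-periodic $f(x,\theta)$ supported in $|x|<5/4$, expand $\int\mathrm{div}[\phi\,\mathbf e_\Theta(\partial_sf)(x,\Theta)]=0$. By (7), the term $\partial_sf\;\mathbf e_\Theta^\perp\cdot\nabla\Theta$ may be replaced by $\nabla[f(x,\Theta)]\times\nabla\Theta$. Integration by parts then gives

$$\int\phi\,(\partial_s^2f)(x,\Theta)\,dx=\int f(x,\Theta)K\,dx+O(\delta)\sup\big(|\nabla f|+|\partial_\theta\nabla f|\big). \tag{8}$$

*Step 3: the sign.* Put $\alpha=\delta^{1/7}$ and

$$G=\varrho_{\alpha^4}*\max_j\,\omega(x_j)\Big(1-\frac{|\mathbf e_\theta\cdot(x-x_j)|}{\alpha}-\frac{|\mathbf e_\theta^\perp\cdot(x-x_j)|}{\alpha^3}\Big)_+ ,$$

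with $G=0$ if there are no defects. On the defect set, $G=\omega+O(\alpha)$ for every $\theta$. Also $|\nabla G|+|\partial_\theta\nabla G|\le C\alpha^{-6}$. So for $f=H(\omega-G)$ the right side of (8) is $O(\alpha)$.

A maximum of convex functions is convex. Along $\mathbf e_\theta$, the maximum above can therefore be concave only at the peaks of its terms, where the slope drops by at most $2/\alpha$. Hence

$$\partial_s^2G\ge-C\alpha^{-5}\sum_j\mathbf 1_{|x-x_j|\le2\alpha^3}.$$

This bound is independent of $\theta$ and has integral $O(\alpha)$. Thus $\int\phi\,(H\partial_s^2\omega)(x,\Theta)\,dx\ge-O(\alpha)$. By Step 1, this integral differs from the left side of (5) by $O(\delta)$.

*Step 4: narrow $H$.* Push $\varpi m/\eta$ forward under $(x,\mathbf e)\mapsto(\Lambda x,\Lambda\mathbf e/|\Lambda\mathbf e|)$. The new density is $M+O(\sqrt P)$, and $\xi$ becomes $\xi/|\Lambda\mathbf e|$, which is no larger in modulus. The new $M^2-|Q|^2$ is controlled by (4).

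The angular factor of the test function becomes $H_0|\Lambda\mathbf e|^2$, which is uniformly smooth in the new angle. Cover the stretched support by $O(1/\eta)$ unit discs, apply the case already proved, add, and multiply by $\eta$. ∎

### 3.3 The edge problem

Let $v=\sqrt2\,q$, where $q$ is the Hastings-McLeod solution of Painlevé II [11]. Then $v''=(t+v^2)v$, and $v$ is positive and decreasing. As $t\to-\infty$, $v^2=-t+O(t^{-2})$ and $vv'\to-\frac12$. For $t\ge0$ we have $q\ge\mathrm{Ai}$, so $v(0)>\frac12$. The known value $q(-1)\approx0.688$ [12] gives $v(-1)^2<20/21$.

With $t_-=\max(-t,0)$, the energy of this profile down to depth $\ell$ is

$$I(\ell)=\int_{-\ell}^\infty\big(v'^2+tv^2+\tfrac12v^4+\tfrac12t_-^2\big)dt=\tfrac14\ln\ell+\tfrac16-2C_{\rm TW}+o(1). \tag{9}$$

To see this, put $J(t)=\int_t^\infty v^2=v'^2-tv^2-\frac12v^4$. Differentiation verifies that

$$\int_t^\infty(v'^2+tv^2+\tfrac12v^4)=\tfrac23(tJ-vv')+\int_t^\infty J .$$

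Now insert $J(-\ell)=\ell^2/2+1/(4\ell)+o(1/\ell)$ and the Tracy-Widom tail formula [13],

$$\int_{-\ell}^\infty J=\ell^3/6+\tfrac14\ln\ell-2C_{\rm TW}+o(1).$$

**Lemma 3.** *For all $t$ and $t_0$,*

$$\lambda(t):=\frac{(-t-v^2)_+}{v^2}\le\frac1{10},\qquad\int_{t_0}^\infty\tfrac12(t_-^2-v^4)_+\,dt\le\frac{v(t_0)^3}{12}. \tag{10}$$

*Proof.* We construct a subsolution $u\ge\frac12$ from $-t=\tau(u)=u^2+d(u)$. With $z=u-\frac34$, set

$$d=\begin{cases}0.6z-z^2+z^3,&-\frac14\le z\le0,\\0.6z-z^2+\frac12z^3,&0\le z\le\frac23,\\d_0/u^2,&z\ge\frac23,\end{cases}\qquad d_0=\tfrac{14}{135}\big(\tfrac{17}{12}\big)^2.$$

The inequality $u''\ge(t+u^2)u$ is equivalent to $\tau''\le u\,d\,\tau'^3$. It follows from these elementary bounds:

- On the first interval, $\tau''=6z$ and $u(d/z)\tau'^3<6$.
- On the second, $\tau''=3z$ and $u(d/z)\tau'^3>3$. Since $ud/z$ decreases and $\tau'$ increases, it suffices to bound the factors on $[0,0.3]$, $[0.3,0.5]$ and $[0.5,\frac23]$.
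- On the third, $\tau''<2.4<u\,d\,\tau'^3$.

The only corner of $u(t)$, at $z=\frac23$, is convex. Since $\tau(\frac12)>0$, we have $u<v$ at the finite endpoint, and $u/v\to1$ at $-\infty$. The inequality $(v^2(u/v)')'\ge uv(u^2-v^2)$ excludes a maximum of $u/v$ above $1$. Hence $u\le v$.

The first claim follows from $d\le u^2/10$. For the second, integrate $d_+(u^2+d/2)\tau'$ in $u$. On the second interval $u^2(d/z)\tau'<0.91$, so the integrand is at most $z$. On the third it is at most $2d_0u$. The resulting bounds, $z^2/2$ and $\frac29+d_0(u^2-(17/12)^2)$, are below $u^3/12$ on their intervals. ∎

Consider an admissible triple on a line of direction $\Theta$ that crosses a straight edge. Let $t$ be the outward normal coordinate, and let $\sigma>0$ be the squared cosine of the angle of incidence. Let $n_\pm$ be the atoms of $n_x$ at $\Theta$ and $\Theta+\pi$, and put

$$n_*=N-n_+-n_-,\qquad u_\pm^2=(1\pm\varsigma)n_++(1\mp\varsigma)n_- .$$

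Restricted to these atoms, (3) gives $(\partial_s\sqrt{n_\pm})^2=\xi^2n_\pm$ on almost every such line. The energy on the line is therefore bounded below by

$$\mathcal E_\ell=\int_{-\ell}^\infty\Big[\frac\sigma2(u_+'^2+u_-'^2)+tN+\frac12(N^2+\bar\kappa P+t_-^2)\Big]dt .$$

A single wave has profile $v_\sigma=\sigma^{1/6}v(\sigma^{-1/3}t)$ and energy $I_\sigma(\ell)=\sigma I(\sigma^{-1/3}\ell)$. Put $w_\pm=u_\pm/v_\sigma$ and $w=\min w_\pm$.

**Lemma 4.** *If $\kappa\ge\kappa_1$, then for large $\ell$,*

$$\mathcal E_\ell\ge I_\sigma(\ell)\big[1-C(1-w(-\ell)^2)_+\big]. \tag{11}$$

*If $(n_++n_-)n_*=0$ almost everywhere, (11) holds for every $\kappa$, with $\varsigma=0$ in the definition of $u_\pm$.*

*Proof.* Scale to $\sigma=1$. The equation for $v$ and integration by parts give

$$\mathcal E_\ell-I(\ell)\ge-C(1-w(-\ell)^2)_++\int_{-\ell}^\infty\big(\tfrac12v^2w'^2+v^4U\big)dt, \tag{12}$$

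where $v^4U=\frac12(N-v^2)^2+\frac12\bar\kappa P-\lambda v^2n_*$. Since $n_*\le N$, we always have $v^4U\ge-\frac12(t_-^2-v^4)_+$. We claim that, for $w\ge\frac12$,

$$U\ge\tfrac14\Phi(w),\qquad\Phi(w)=\min_{r\ge0}\big[(w^2+r-1)^2+\tfrac85(w^2-\tfrac14)r\big]\ge0. \tag{13}$$

For $c_2<0$, use $\bar\kappa P\ge\frac45(n_++n_-)n_*$, $\lambda\le\frac1{10}$ and $r=n_*/v^2$. The same argument covers the case where this product vanishes.

For $c_2>0$, let $v^2r_\pm$ be the integral of $1\pm\cos(\theta-\Theta)$ over the part of $n_x$ outside the two atoms. Put $\bar r=(r_++r_-)/2=n_*/v^2$ and $D=(r_+^2+r_-^2)/\bar r$. The definition of $P$ and Cauchy-Schwarz give

$$U\ge\tfrac14\sum_\pm(w_\pm^2+r_\pm-1)^2+\tfrac14w^2D-\lambda\bar r .$$

With $r=\max r_\pm$, the sum is at least $(w^2+r-1)^2$. Also $D\ge2\bar r$ and $D\ge\frac85r$. This proves (13).

If $w(-\ell)<0.98$, then (11) follows from $\mathcal E_\ell\ge0$. If $w$ never reaches $\frac12$, the integral in (12) is nonnegative by (13).

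In the remaining case, let $t_0$ be the first point where $w=\frac12$. We use $\frac12v^2w'^2+\frac14v^4\Phi\ge v^3\sqrt{\Phi/2}\,|w'|$, as in the Modica-Mortola argument. The interval $[-\ell,t_0]$ contributes at least

$$v(t_0)^3\int_{1/2}^{0.98}\sqrt{\Phi/2}\;dw>v(t_0)^3/12 .$$

Indeed, $\sqrt\Phi$ is unimodal on $[\frac12,1]$ and equals $1-w^2$ for $w\ge0.85$. At $w=0.55,0.60,\dots,0.85$ it exceeds $0.238$, $0.323$, $0.374$, $0.398$, $0.395$, $0.356$, $0.277$. A lower sum bounds the integral by $0.084$ from below. By (10), the region $t>t_0$ cannot cancel this contribution. ∎

### 3.4 Trial states

Let $\mathbf d_\theta=\mathbf z_\theta e^{ik\mathbf e_\theta\cdot x}$ for $c_2<0$. For $c_2>0$, let $\mathbf d_\theta$ be $\sqrt2$ times the real part of this expression. Take

$$\Psi=k^{-1}\mathrm{curl}\,(U_1\mathbf d_0+iU_2\mathbf d_\theta),\qquad0<\theta<\pi,$$

with smooth real envelopes of compact support. As $k\to\infty$,

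$$\int T\to\int|\partial_1U_1|^2+|\mathbf e_\theta\cdot\nabla U_2|^2,\qquad W\rightharpoonup(U_1^2+U_2^2)^2+2\kappa(\theta)U_1^2U_2^2 .$$

Here $\kappa(\theta)=\cos^4\frac\theta2+\kappa\sin^4\frac\theta2$ for $c_2<0$, and $\kappa(\theta)=\frac\kappa2(3-\cos^2\theta)$ for $c_2>0$. Both tend to $\kappa$ as $\theta\to\pi$.

The edge thickness is $h=(\varepsilon^2/2)^{1/3}$, and $\ell=-t=a/2h$ is the depth in this unit. Let $\varphi$ be the polar angle. Take $U_2=0$ and $U_1^2=a$ for $\ell\ge L$. For $\ell<L$, let $U_1/\sqrt{2h}$ be a matching smooth approximation to $v_\sigma(t)$, with $\sigma=\cos^2\varphi$.

The mass error is $O(h^2)$, and normalization changes $\mathcal F$ by $o(1)$. Up to errors that vanish as $\varepsilon\to0$ and then $L\to\infty$,

$$\mathcal F=\frac\pi2\Big(\ln\frac1{2hL}-1\Big)+2\int_0^{2\pi}I_{\cos^2\varphi}(L)\,d\varphi=\mathcal F_0 . \tag{14}$$

We used (9) and the mean value $\frac12-\ln2$ of $\cos^2\varphi\,\ln\cos^2\varphi$. Thus $\min\mathcal F\le\mathcal F_0+o(1)$.

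Now add $U_2=\sqrt{2h}\,\alpha f(t,\varphi)$ with small $\alpha$. The limiting energy changes by

$$2\alpha^2\iint\big[\cos^2(\theta-\varphi)f_t^2+\big(t+(1+\kappa(\theta))v_\sigma^2\big)f^2\big]dt\,d\varphi+O(\alpha^4).$$

If $\kappa<1/20$, choose $\theta$ with $\kappa(\theta)<1/20$. The coefficient of $f^2$ is then negative near $t=-\sigma^{1/3}$. At $\varphi=\theta+\pi/2$ the second wave runs along the edge, so the coefficient of $f_t^2$ vanishes while $\sigma>0$. A bump $f$ that is narrow enough in $\varphi$ gives

$$\min\mathcal F\le\mathcal F_0-c\qquad(\kappa<1/20). \tag{15}$$

### 3.5 Proof of Theorem 1

Suppose $\mathcal F\le\mathcal F_0+C$. Let $k\to\infty$, and denote the limiting energy measure by $d\mathcal F$. Inside the disc put $m=n/a$ and $\tilde\xi=\xi+s/a$, so that $\partial_sm=2\tilde\xi m$. Define the excess energy

$$dX=\tilde\xi^2dn+\frac{\bar W-2aN+a^2}{2\varepsilon^2}.$$

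Let $\omega\ge0$ vanish for $\ell\le L$ and satisfy $|\nabla^j\omega|\le Ca^{1-j}\ln\ell$ for $j\le3$. Split it with a partition of unity on discs of radius $a/20$. On each disc, Lemma 2 with $\delta=\ell^{-3/2}$ gives an error $C\delta^c\ln\ell\,(a+X)$, with $X$ taken over the enlarged disc. Each dyadic layer contains $O(1/a)$ discs, so

$$\int H\partial_s^2\omega\,dm\ge-CL^{-c}\big[1+X(\ell\ge L/2)\big]. \tag{16}$$

The function $H$ may change from disc to disc.

Let $\chi$ be a smooth function of $\ell/L$ that rises from $0$ at $\ell=L$ to $1$ at $\ell=2L$. Write $\langle\cdot\rangle$ for the average over $\ell$ with weight $d\chi$. Expanding $\xi^2$ and integrating by parts,

$$\int\chi\,d\mathcal F\ge\int\chi\,dX+\int\big[\partial_s(\chi s)+\chi s^2/a\big]dm .$$

Choose $\omega(a)$ with $\omega''=\chi/4a$, vanishing for $\ell\le L$. Then $\chi s^2/a=\partial_s^2\omega+2\omega'$, and $2\int\omega'dx=\int\chi|x|^2dx/2a$. Replacing $dm$ by $dx$ in the term $2\omega'$ costs $O(h\sqrt X)$. With (16) we obtain, for small $\varepsilon$,

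$$\mathcal F\ge Z+\frac\pi2\Big\langle\ln\frac1{2h\ell}-1\Big\rangle+\int\partial_s(\chi s)\,dm-CL^{-c}\big[1+X(\ell\ge L/2)\big], \tag{17}$$

$$Z=\int(1-\chi)\,d\mathcal F+\int\chi\,dX .$$

Since $\int(N-a_+)^2\le2\varepsilon^2Z$, the layer $L/2\le\ell\le2L$ has $m$-mass at most $ChL(1+\sqrt Z)$. The third term of (17) is therefore $O(1+\sqrt Z)$, and $X(\ell\ge L/2)\le C(1+Z)$. Both bounds are uniform in $L$.

For each large fixed $L$, (17) now shows that $Z$ is bounded and that $\mathcal F\ge\mathcal F_0-C$. Together with (14), this is the energy claim.

As $\varepsilon\to0$, we have $M\to1$ in $L^2_{\rm loc}$ and $M^2-|Q|^2\to0$ in $L^1_{\rm loc}$. By (6), $Q$ converges in $L^2_{\rm loc}$ to some $e^{2i\Theta}$. The limit satisfies $\partial e^{2i\Theta}=2e^{i\Theta}\xi_\infty$, with $\xi_\infty$ real and $\int a\xi_\infty^2\le\liminf\int\chi\,dX$. Hence $\Theta$ can be chosen in $H^1_{\rm loc}$, and

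$$\mathbf e_\Theta\cdot\nabla\Theta=0,\qquad\frac14\int a|\nabla\Theta|^2\le\liminf\int\chi\,dX. \tag{18}$$

A planar divergence-free unit vector field in $H^1_{\rm loc}$ is locally Lipschitz [14]. We apply this to $\mathbf e_\Theta^\perp$. By (18), the integral curves of $\mathbf e_\Theta$ are disjoint straight chords. ∎

### 3.6 Proof of Theorem 2

We keep the assumptions and notation of section 3.5.

*Step 1: the angles of incidence.* Label each chord by its signed distance $\sin\beta$ from the center. Nearby distinct chords with equal labels would cross, so $\beta$ runs monotonically through $(-\pi/2,\pi/2)$.

The ends of a chord are at $\varphi_+=\Theta+\beta$ and $\varphi_-=\Theta+\pi-\beta$. They move monotonically in opposite senses, so $d\varphi_++|d\varphi_-|=2d\beta$. At both ends $\sigma=\cos^2\beta$. Thus $\sigma$ has the same distribution over the perimeter as for parallel chords, whatever the field $\Theta$.

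Outside a countable set, each boundary point is the end of exactly one chord, and $\Theta$ extends continuously to it.

*Step 2: magnifying the edge.* As in the averaging method of [15], choose $\varphi$ uniformly at random. Set $x=(1+ht)\mathbf e_\varphi+hy\,\mathbf e_\varphi^\perp$, and divide $\Psi$ by $\sqrt{2h}$.

The bound on $Z$ makes the laws of these triples tight, jointly with $\varphi$. The limit is admissible, and its law is invariant under translations in $y$. Denote its expectation by $\mathbb E$, and evaluate $\mathcal E_\ell$ along the direction $\Theta(\varphi)$. Fatou's lemma and (3) give

$$\liminf\int(1-\chi)\,d\mathcal F\ge4\pi\,\mathbb E\langle\mathcal E_\ell\rangle,\qquad\mathbb E\langle(N-\ell)^2+P\rangle\le C/L. \tag{19}$$

Here and below, local quantities inside $\langle\cdot\rangle$ are taken at $t=-\ell$. The $L^2$ bound on $N$ lets us pass to the limit in expressions linear in $n$.

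*Step 3: the bulk wave reaches the edge.* We claim that

$$\mathbb E\big\langle(1-u_\pm^2/\ell)_+\big\rangle\le CL^{-c}. \tag{20}$$

Fix $\eta$. Choose finitely many disjoint closed arcs and angles $\theta_i$ such that $|\Theta-\theta_i|<\eta/2$ near the $i$-th arc. Choose cutoffs $0\le b_i(\varphi)\le1$ on these arcs with $\sum b_i=1$ outside a set of length $\eta$. Let $H_i$ be the narrow function of Lemma 2 centered at $\theta_i$.

Let $\omega_0(a)\ge0$ equal $\int_0^a\chi$ for $a\le a_0$, and cut it off smoothly on $[a_0,2a_0]$. On that interval $\omega_0''$ is $O(1/a_0)$ and has integral $-1$. For small $a_0$, (16) applies to $\omega=\sum b_i\omega_0$, using $H_i$ on the $i$-th arc, with a constant independent of $\eta$. Moreover,

$$\partial_s^2\omega=4s^2\sum b_i\,\omega_0''+O_\eta(1)\,\mathbf 1_{a<2a_0}.$$

Let $\varepsilon\to0$, using Theorem 1 on $[a_0,2a_0]$, and then let $a_0\to0$. This gives

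$$\mathbb E\Big[\sigma\sum_ib_i\Big\langle\ell^{-1}\!\int H_i\,dn_x-1\Big\rangle\Big]\ge-CL^{-c}.$$

As $\eta\to0$, only the two atoms remain, so $\mathbb E[\sigma\langle1-u_+^2/\ell\rangle]\le CL^{-c}$. Replacing $\theta_i$ by $\theta_i+\pi$ gives the same bound for $u_-$.

Since $u_\pm^2\le N+\sqrt P$, (19) allows us to take positive parts. By Step 1, the probability that $\sigma<\sigma_0$ is $O(\sqrt{\sigma_0})$. We may therefore drop the weight $\sigma$ after decreasing $c$. This proves (20).

*Step 4: the sharp lower bound.* By (19) and (20), all but a fraction $O(L^{-c})$ of the mass in the layer $L\le\ell\le2L$ lies in the two atoms. Therefore

$$\lim\int\partial_s(\chi s)\,dm=\pi-2\pi\,\mathbb E\sigma+O(L^{-c})=O(L^{-c}).$$

Suppose that $\kappa\ge\kappa_1$, or that $(n_++n_-)n_*=0$ almost everywhere, almost surely. Lemma 4 and (20) give

$$\mathbb E\langle\mathcal E_\ell\rangle\ge\mathbb E\langle I_\sigma(\ell)\rangle-CL^{-c}\ln L .$$

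By Step 1, this is the same edge energy as in (14). Insert (18) and (19) into (17), and let $L\to\infty$:

$$\liminf(\mathcal F-\mathcal F_0)\ge\frac14\int_{|x|<1}(1-|x|^2)\,|\nabla\Theta|^2dx. \tag{21}$$

*Step 5: the threshold.* Let $\Delta(\kappa)$ be the iterated lower limit of $\min\mathcal F-\mathcal F_0$. It is nondecreasing because $W_s\ge0$, and nonpositive by (14). It is negative for $\kappa<1/20$ by (15), and zero for $\kappa\ge\kappa_1$ by (21). Define $\kappa_c=\inf\{\kappa:\Delta(\kappa)=0\}$.

Let $\kappa>\kappa'>\kappa_c$, and take ground states at $\kappa$. Comparing their energies at $\kappa$ and $\kappa'$ shows that $\varepsilon^{-2}\int W_s\to0$. They therefore still have $\mathcal F\le\mathcal F_0+o(1)$ when the coupling is raised to $\max(\kappa,\kappa_1)$. Now (21) forces $\nabla\Theta=0$, which proves (a).

If instead $\mathcal F\le\mathcal F_0-c$, then (21) fails. Hence, with positive probability, $(n_++n_-)n_*>0$ on a set of positive area in the magnified edge. This is the precise meaning of the overlap in (b). ∎

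## 4. Summary

At strong SO coupling and large atom number, the bulk of the trapped spin-1 ground state is a single family of wave fronts with straight normals. Above a critical spin-dependent interaction, the fronts are parallel and the energy is (2). Sufficient conditions are $c_2\ge c_0$ or $\frac49c_0\le-c_2<c_0$. The second covers $^7$Li, for which $c_2/c_0\approx-0.46$ [16].

For $^{87}$Rb ($\kappa\approx0.009$) and $^{23}$Na ($\kappa\approx0.031$), a second wave running along the edge lowers the energy. In the limit considered here, their ground states are therefore not a pure plane wave and a pure stripe.

Formula (2), the energy of the single-axis state, has no free parameter. For $c_0=1338$ and $\gamma=3$ it gives $9.262$ for $^{87}$Rb and $9.293$ for $^{23}$Na. The numerical values in [4] are $9.262$ and $9.294$.

The proofs do not say how large $\gamma$ must be, so they do not imply that the edge is already reconstructed at $\gamma=3$. In the ferromagnetic phase they fix the axis of the wave vector but not its sign. The exact value of $\kappa_c$, the optimal edge pattern, and whether the bulk chords stay parallel for $\kappa\le\kappa_c$ remain open.

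## References

[1] Y.-J. Lin, K. Jiménez-García and I. B. Spielman, Nature 471, 83 (2011); D. Campbell et al., Nat. Commun. 7, 10897 (2016).

[2] J.-R. Li et al., Nature 543, 91 (2017).

[3] C. Wang, C. Gao, C.-M. Jian and H. Zhai, Phys. Rev. Lett. 105, 160403 (2010).

[4] S. K. Adhikari, arXiv:2104.02197.

[5] S. Sinha, R. Nath and L. Santos, Phys. Rev. Lett. 107, 270401 (2011).

[6] X. Chen, M. Rabinovic, B. M. Anderson and L. Santos, arXiv:1406.4938.

[7] J. Wang, W. Yang, Y. Yuan and Y. Zhang, arXiv:2602.17950.

[8] F. Dalfovo, L. Pitaevskii and S. Stringari, Phys. Rev. A 54, 4213 (1996); C. Gallo, arXiv:1205.2975; G. Karali and C. Sourdis, Arch. Ration. Mech. Anal. 217, 439 (2015).

[9] P. Gérard, P. A. Markowich, N. J. Mauser and F. Poupaud, Commun. Pure Appl. Math. 50, 323 (1997).

[10] M. A. Peletier and M. Veneroni, arXiv:0811.3928; M. Goldman, B. Merlet, M. Pegon and S. Serfaty, arXiv:2112.04959; C. De Lellis and R. Ignat, Commun. Partial Differ. Equ. 40, 1543 (2015).

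[11] S. P. Hastings and J. B. McLeod, Arch. Ration. Mech. Anal. 73, 31 (1980).

[12] M. Prähofer and H. Spohn, J. Stat. Phys. 115, 255 (2004), and the accompanying tables.

[13] C. A. Tracy and H. Widom, Commun. Math. Phys. 159, 151 (1994); P. Deift, A. Its and I. Krasovsky, Commun. Math. Phys. 278, 643 (2008).

[14] R. Ignat, J. Funct. Anal. 262, 3465 (2012); P.-E. Jabin, F. Otto and B. Perthame, Ann. Sc. Norm. Super. Pisa Cl. Sci. 1, 187 (2002).

[15] E. Sandier and S. Serfaty, Commun. Math. Phys. 313, 635 (2012).

[16] S. Huh, K. Kim, K. Kwon and J.-y. Choi, Phys. Rev. Research 2, 033471 (2020).
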